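# Fractional calculus of Dunkl operators and Fuchsian systems in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Fuchsian systems on the Riemann sphere in which the derivative is replaced by the Dunkl operators in $n$ variables. We solve the Deligne–Simpson problem for these systems with generic exponents. When $n\ge2$, an irreducible system exists only if the spectral type is rigid or has index of rigidity $0$. Mutually orthogonal rigid types give analogues of the Heckman–Opdam system for star-shaped Kac–Moody root systems. For rigid systems we obtain connection coefficients as products of gamma functions, and solutions as explicit series of Jack polynomials.

## 1. Introduction

The Gauss hypergeometric function has been generalized in two directions. The first raises the order of the equation. Katz [Kz] constructed all rigid local systems by middle convolutions, and Crawley-Boevey [CB] described the possible spectral types by a Kac–Moody root system. Oshima [O] obtained series solutions of the rigid equations and a connection formula extending the Gauss summation formula.

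The second raises the number of variables. It leads to the Heckman–Opdam functions [HO] and to the functions of matrix argument [Kn, Ma, Y]. These also have summation formulas [Op1, Y].

Oshima and Shimeno [OS] found that Heckman–Opdam functions satisfy rigid equations on certain singular lines. The problem of finding suitable systems and operations in several variables is posed in [O, §16.7]. In this paper we treat arbitrary spectral types and any number of variables together.

Fix distinct points $c_0,\dots,c_{p-1}\in\mathbb C$ and $c_p=\infty$, exponents $\lambda_{j,\nu}$ at $c_j$, and $\kappa\in\mathbb C$. Let $\sigma_{ik}$ exchange $x_i$ and $x_k$. We consider the system

$$T_iF=\sum_{j=0}^{p-1}\frac{A_{i,j}}{x_i-c_j}F,\qquad T_i=\partial_i+\kappa\sum_{k\ne i}\frac{1-\sigma_{ik}}{x_i-x_k}\qquad(1\le i\le n),\tag{1.1}$$

where $F$ is an $S_n$-equivariant vector function and the constant matrices $A_{i,j}$ have eigenvalues among the $\lambda_{j,\nu}$ (Definition 2.1). For $n=1$ this is the Schlesinger canonical form.

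For tuples $\mathbf m=(m_{j,\nu})$ and $\mathbf m'$ of $p+1$ partitions of $r$ and $r'$, put

$$\Lambda(\mathbf m)=\sum m_{j,\nu}\lambda_{j,\nu},\qquad(\mathbf m|\mathbf m')=\sum m_{j,\nu}m'_{j,\nu}-(p-1)rr',\qquad \operatorname{idx}\mathbf m=(\mathbf m|\mathbf m).$$

When $n=1$, every indivisible root $\mathbf m$ is realized by an irreducible system with generic exponents, however negative its index is. In several variables the answer is different.

**Theorem 1.1.** Let $n\ge2$, let $\mathbf m$ be an indivisible tuple of partitions of $r$, and let $h\in\mathbb Q$. Suppose that $(\lambda,\kappa)$ is generic under the Fuchs relation $\Lambda(\mathbf m)+h\kappa=0$. An irreducible system (1.1) exists exactly in the following two cases.

i) $\mathbf m$ is rigid and there is a rectangular Young diagram $W$ with $n$ boxes and with $h$ more columns than rows. The system is unique and has rank $r^n\dim W$.

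ii) $\mathbf m$ is a root, $\operatorname{idx}\mathbf m=0$ and $h=0$. The irreducible systems have rank $n!\,r^n$ and form a smooth variety of dimension $2n$.

In particular, there is no system when $\operatorname{idx}\mathbf m<0$.

Here $W$ also denotes the corresponding representation of $S_n$. We call rigid tuples $\mathbf m_1,\dots,\mathbf m_s$ an *orthogonal system* if they are mutually orthogonal and their span contains no root other than the $\pm\mathbf m_\ell$.

**Theorem 1.2.** Let $\mathbf m_1,\dots,\mathbf m_s$ be an orthogonal system with orders $r_\ell$. Let $(\lambda,\kappa)$ be generic under $\Lambda(\mathbf m_\ell)+h_\ell\kappa=0$, where $h_\ell\in\mathbb Q$. The irreducible systems in $n$ variables correspond bijectively to the tuples $(W_1,\dots,W_s)$ of rectangular Young diagrams with $n$ boxes in total such that each $W_\ell$ is empty or has $h_\ell$ more columns than rows. If $W_\ell$ has $n_\ell$ boxes, the rank is $n!\prod_\ell (r_\ell^{n_\ell}\dim W_\ell/n_\ell!)$.

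We say that a system is of *Heckman–Opdam type* when every $W_\ell$ is a single box. Then $\kappa$ is a free parameter. The classical types $A$ and $BC$ arise from the Dynkin diagrams $A_{2n-1}$ and $D_{2n+2}$ (§7).

In §5 we study the connection problem between the points $(0,\dots,0)$ and $(1,\dots,1)$. Theorem 5.3 gives connection coefficients of the systems of Theorem 1.1 i), and of systems of Heckman–Opdam type, as products of gamma functions. In §6 we extend the fractional integral to Dunkl operators. Theorem 6.3 shows that the series solution of a rigid equation becomes a solution of (1.1) when monomials are replaced by Jack polynomials, and gives its summation formula.

The systems (1.1) are the modules over the rational generalized double affine Hecke algebra of Etingof, Gan and Oblomkov [EGO], and we rely on the reflection functors of Gan [Ga]. For affine diagrams, the modules of Theorem 1.2 were constructed and classified as deformations in $\kappa$ in [EM, Mo, Ga, E]. Our proof of Theorem 1.2 adapts Gan's argument. The family in Theorem 1.1 ii) is the Calogero–Moser space of [EG, EGO]. A different extension of middle convolution, acting on one variable at a time, is developed in [Ha, MO].

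The new results are the exclusion of all other spectral types in Theorem 1.1, and Theorems 5.3 and 6.3. The exclusion does not follow from deformation theory, because a system with $\kappa\neq0$ is not known to have a limit at $\kappa=0$. We use instead the monodromy at an integral value of $\kappa$, Goldman's bracket, and a quadratic Fuchs relation. The idea of reducing the connection problem to singular lines comes from [OS].

## 2. Fuchsian systems in several variables

### 2.1. Definition

**Definition 2.1.** A *system* is a finite-dimensional $S_n$-module $V$ with operators $A_{i,j}$ $(1\le i\le n,\ 0\le j\le p)$ which are permuted by $S_n$ through the index $i$ and satisfy

$$\prod_\nu(A_{i,j}-\lambda_{j,\nu})=0,\qquad\sum_jA_{i,j}+\kappa\sum_{k\ne i}s_{ik}=0,$$

$$[A_{i,j},A_{k,j}+\kappa s_{ik}]=0,\qquad[A_{i,j},A_{k,j'}]=0\qquad(i\ne k,\ j\ne j').$$

Here $s_{ik}$ is the transposition acting on $V$. The *rank* is $\dim V$. The system is *irreducible* if $V\neq0$ has no nonzero proper subspace stable under $S_n$ and the $A_{i,j}$.

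These relations say that the Pfaffian system

$$\partial_iU=\Bigl(\sum_{j<p}\frac{A_{i,j}}{x_i-c_j}+\kappa\sum_{k\ne i}\frac{s_{ik}}{x_i-x_k}\Bigr)U\tag{2.1}$$

is integrable and has residue $A_{i,p}$ at $x_i=\infty$. Put $\Delta=\prod_{i<k}(x_k-x_i)$. For equivariant $F$, equation (1.1) is equation (2.1) for $U=\Delta^\kappa F$.

### 2.2. Tuples and genericity

We allow exponents of multiplicity $0$. Let $Q$ be the lattice of integer tuples $\gamma=(\gamma_{j,\nu})$ for which $\operatorname{ord}\gamma=\sum_\nu\gamma_{j,\nu}$ is independent of $j$. With the form $(\ |\ )$, it is the root lattice of a star-shaped graph [O, §9]. The vertex set $I$ consists of the center $\circ$ and the vertices $(j,\nu)$ on the legs. The coefficients of $\gamma$ at the simple roots $\alpha_\circ$ and $\alpha_{(j,\nu)}$ are $\operatorname{ord}\gamma$ and $\sum_{\nu'>\nu}\gamma_{j,\nu'}$. Thus

$$\Lambda(\alpha_\circ)=\sum_j\lambda_{j,1},\qquad\Lambda(\alpha_{(j,\nu)})=\lambda_{j,\nu+1}-\lambda_{j,\nu}.$$

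We write $w_\iota$ for the simple reflection at $\iota\in I$. After adding exponents of multiplicity $0$, we may assume that every leg is nonempty and that the graph is not of finite type.

We use the following facts ([Kz], [O, Corollary 8.3, §9, Remark 11.4]). The spectral type of an irreducible local system is a positive root. Its index is at most $2$, with equality exactly in the rigid case. The rigid tuples are the real roots of positive order. An indivisible positive root of index $0$ is conjugate to the null root $\delta$ of a subgraph $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.

"Generic" means outside a countable union of proper algebraic subsets of the linear space defined by the Fuchs relations. Put

$$L=\{\gamma\in Q\ ;\ \Lambda(\gamma)\in\mathbb Q\kappa\}.$$

For generic parameters, $\kappa\ne0$ and $L_{\mathbb Q}$ is the span of the tuples occurring in the Fuchs relations. In Theorems 1.1 and 1.2, $L$ contains no root of order $0$. Moreover, a rational linear combination of $\lambda$ and $\kappa$ is never a nonzero integer.

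### 2.3. Local structure

Let $c_0=0$ and $c_1=1$, and put

$$X_i=A_{i,0}+\kappa\sum_{k<i}s_{ki},\qquad X'_i=A_{i,1}+\kappa\sum_{k>i}s_{ik}.$$

For fixed $j$, the $A_{i,j}$ and $S_n$ satisfy the relations of a degenerate cyclotomic Hecke algebra, which we call the *local algebra* at $c_j$. It is semisimple when $\kappa\ne0$ and $L$ contains no root of order $0$ [AMR, §6]. In that case the $X_i$ are simultaneously diagonalizable, and each joint eigenvalue $(\xi_i)$ satisfies

$$\xi_i\in\lambda_{0,\nu_i}+\mathbb Z\kappa,\qquad\xi_i=\lambda_{0,\nu_i}\quad\text{if }\nu_i\notin\{\nu_1,\dots,\nu_{i-1}\}.\tag{2.2}$$

The same holds for the $X'_i$, in reverse order.

**Lemma 2.2.** For generic parameters, the solutions of (2.1) near the origin are $H(x)U^0(x)$. Here $U^0$ solves the system obtained by dropping the terms with $j\ne0$, and $H$ is an equivariant holomorphic matrix with $H(0)=1$.

*Proof.* Put $X=\sum X_i$. The contraction of the connection form with the Euler field is $X$ plus a holomorphic matrix vanishing at $0$. Since $\operatorname{ad}X$ has no nonzero integer eigenvalue, a unique holomorphic gauge transformation with $H(0)=1$ removes the second term. By flatness, the homogeneous part of degree $d$ of the new form is killed by $d-\operatorname{ad}X$. Hence only the part of degree $0$ remains. Equivariance follows from uniqueness. ∎

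## 3. A Kac–Moody root system and Fuchs relations

### 3.1. Quiver modules

Replace each edge of the graph by two opposite arrows $e$ and $e^*$. An arrow $e$ goes from $e_-$ to $e_+$. Put $\varepsilon(e)=1$ if it points toward the center and $\varepsilon(e)=-1$ otherwise.

A *module* in the sense of [GG] is a space $M=\bigoplus_{J\in I^n}M_J$, finite-dimensional in this paper, with a compatible action of $S_n$. It has maps $e^{(i)}$, permuted by $S_n$, which change the $i$-th index from $e_-$ to $e_+$. On $M_J$ they satisfy

$$\sum_{e_+=J_i}\varepsilon(e)\,e^{(i)}e^{*(i)}+\Lambda(\alpha_{J_i})+\kappa\sum_{k\ne i,\ J_k=J_i}s_{ik}=0,\tag{3.1}$$

$$[e^{(i)},f^{(k)}]=\delta_{f,e^*}\,\varepsilon(e)\,\kappa s_{ik}\qquad(i\ne k,\ J_i=e_-,\ J_k=f_-).\tag{3.2}$$

Let $e_j$ be the arrow from $(j,1)$ to $\circ$. Then $V=M_{\circ\dots\circ}$ is a system with $A_{i,j}=\lambda_{j,1}+e_j^{(i)}e_j^{*(i)}$.

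By [EGO, §2.3], this identifies the algebra of Definition 2.1 with the corner at $(\circ,\dots,\circ)$ of the algebra (3.1), (3.2). The relations show that a module generated by $V$ is spanned by the images of $V$ under outward paths, so it is finite-dimensional. Hence the irreducible systems correspond bijectively to the irreducible modules with $M_{\circ\dots\circ}\ne0$.

### 3.2. Fuchs relations

Put $d(J)=\dim M_J$ and $d=\sum d(J)\,\alpha_{J_1}\otimes\dots\otimes\alpha_{J_n}$.

**Lemma 3.1.** i) For $J=(J_2,\dots,J_n)$ we have

$$\sum_\iota\Lambda(\alpha_\iota)d(\iota,J)+\kappa\sum_{k\ge2}\operatorname{tr}(s_{1k}|M_{J_k,J})=0.\tag{3.3}$$

In particular $d\in L_{\mathbb Q}^{\otimes n}$.

ii) For $J=(J_3,\dots,J_n)$ put $\psi=\sum_\iota\operatorname{tr}(s_{12}|M_{\iota,\iota,J})\,\alpha_\iota$. Then

$$\kappa\sum_{\iota,\iota'}(\alpha_\iota|\alpha_{\iota'})\,d(\iota,\iota',J)+2\Lambda(\psi)+2\kappa\sum_{k\ge3}\operatorname{tr}(s_{12}s_{1k}|M_{J_k,J_k,J})=0.\tag{3.4}$$

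In particular $\psi\in L$.

*Proof.* Sum the traces of (3.1) with $i=1$ over the first index. The terms of $e$ and $e^*$ cancel, which gives (3.3). Traces of permutations are integers and $d$ is symmetric, so $d\in L_{\mathbb Q}^{\otimes n}$.

For ii), multiply (3.2) for $e^{(1)}$ and $e^{*(2)}$ by $\varepsilon(e)s_{12}$ and take the trace. We obtain

$$\kappa\,d(e_-,e_+,J)=\varepsilon(e)\operatorname{tr}(s_{12}e^{*(1)}e^{(1)}|M_{e_-,e_-,J})-\varepsilon(e)\operatorname{tr}(s_{12}e^{(1)}e^{*(1)}|M_{e_+,e_+,J}).$$

Sum over all arrows and substitute (3.1). Since $(\alpha_\iota|\alpha_{\iota'})$ is $2\delta_{\iota,\iota'}$ minus the number of arrows from $\iota$ to $\iota'$, this gives (3.4). ∎

### 3.3. Reflections

Let $E$ be the sum of the $M_J$ in which every index has the form $(j,1)$. Let $B_i$ be the operator on $E$ whose block changing the $i$-th index from $(j',1)$ to $(j,1)$ is $e_j^{*(i)}e_{j'}^{(i)}$.

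**Theorem 3.2** (Gan [Ga, §§2, 5]). Suppose that $\Lambda(\alpha_\iota)+k\kappa$ is invertible for all integers $k$ with $|k|<n$. There is an equivalence $\mathcal F_\iota$ from the modules with parameter $(\Lambda,\kappa)$ to those with parameter $(\Lambda\circ w_\iota,\kappa)$, with the following properties.

i) It preserves the components $M_J$ in which no index is $\iota$, together with the action of $S_n$ on their sum.

ii) For $\iota=\circ$ it replaces $B_i$ by $B_i+\Lambda(\alpha_\circ)$.

iii) It is defined, and linear, over any commutative $\mathbb C$-algebra of coefficients. For $\kappa=0$ it acts on each tensor factor as the reflection functor of [CBH].

The hypothesis holds if $\alpha_\iota\notin L$. In this case $\mathcal F_\iota$ replaces $d$ by $w_\iota^{\otimes n}d$. Indeed, both this tensor and the new dimension tensor lie in $(w_\iota L_{\mathbb Q})^{\otimes n}$. They agree at the multi-indices avoiding $\iota$, and these determine such a tensor because $\alpha_\iota\notin w_\iota L_{\mathbb Q}$.

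## 4. Deligne–Simpson problem

### 4.1. Rigid systems

*Proof of Theorem 1.2.* The reflections in the $\mathbf m_\ell$ generate a finite group. By averaging, this group fixes a linear form $f$ in the interior of the Tits cone, and $f$ vanishes on $L$. After a small perturbation, $f$ vanishes on no root outside $L$.

Reflect successively in simple roots on which $f$ is negative. After finitely many steps $f$ is dominant [Kc, Proposition 3.12]. The real roots on which it then vanishes are combinations of simple roots on which it vanishes. Hence the $\mathbf m_\ell$ have become mutually non-adjacent simple roots $\alpha_{\iota_\ell}$. No reflection was made in a root of $L$, so Theorem 3.2 applies at every step.

For the new parameter, Lemma 3.1 i) shows that $M_J=0$ unless all indices belong to $\{\iota_1,\dots,\iota_s\}$. All arrows therefore act by zero, and (3.2) holds trivially. An irreducible module is induced from an irreducible representation $W_1\otimes\dots\otimes W_s$ of some $S_{n_1}\times\dots\times S_{n_s}$.

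For $n_\ell>0$, relation (3.1) says that the last Jucys–Murphy element of $S_{n_\ell}$ acts on $W_\ell$ by $h_\ell$. This means that $W_\ell$ has a single removable box, of content $h_\ell$, which is the stated condition. Reflecting back gives the rank. It is positive, so all these modules give irreducible systems. ∎

Let $R$ be the local ring of the space of parameters along the hyperplane $\kappa=0$. It is a discrete valuation ring, and the above reflections can be performed over it. Being $R$-linear equivalences, they preserve torsion-freeness and commute with reduction modulo $\kappa$. Theorem 3.2 iii) then gives the following.

**Proposition 4.1.** Each system of Theorem 1.2, and its quiver module, is the specialization of one that is free over $R$. Modulo $\kappa$ it is induced from $\bigotimes_\ell(E_\ell^{\otimes n_\ell}\otimes W_\ell)$, where $E_\ell$ is the rigid object of type $\mathbf m_\ell$ in one variable.

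### 4.2. Monodromy

Put $Z=\mathbb P^1\setminus\{c_0,\dots,c_p\}$ and $\pi=\pi_1(Z)$. Let $V\ne0$ be a system with $n\ge2$ and $\kappa\ne0$, and suppose that $L$ contains no root of order $0$.

Multiplying the $A_{i,j}$ and $\kappa$ by $t\in\mathbb C$ gives another system. Its monodromy $\rho_t$ is a representation of the braid group of $n$ points in $Z$, and it is entire in $t$. Put $q=\exp(\pi\sqrt{-1}\,t\kappa)$. A half twist $\theta$, and a loop $z$ of one point around $c_j$, satisfy

$$\rho_t(\theta)-\rho_t(\theta)^{-1}=q-q^{-1},\qquad\prod_\nu\bigl(\rho_t(z)-\exp(2\pi\sqrt{-1}\,t\lambda_{j,\nu})\bigr)=0.\tag{4.1}$$

These hold for generic $t$ because the residues are semisimple and non-resonant, and for all $t$ by continuity.

At $t_0=2/\kappa$ we have $q=1$, so $\rho=\rho_{t_0}$ factors through $\pi^n\rtimes S_n$. Let $\mathcal E_1,\dots,\mathcal E_N$ be the distinct composition factors of its restriction to the first copy of $\pi$.

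**Lemma 4.2.** i) The spectral type of each $\mathcal E_\ell$ belongs to $L$.

ii) If no $\mathcal E_\ell$ is rigid, transpositions and $3$-cycles have trace $0$ on $V$.

*Proof.* i) At $t=t_0$ the roots of the second equation in (4.1) are distinct. Thus $\mathcal E_\ell$ has a spectral type $\gamma$ with respect to our exponents. The product of the determinants of its local monodromies is $1$, so $t_0\Lambda(\gamma)\in\mathbb Z$.

ii) The braids inside a disk act through the Iwahori–Hecke algebra. This algebra is semisimple outside a discrete set of values of $t$, which contains neither $0$ nor $t_0$. The multiplicities of its irreducible modules are constant on the complement. Hence $S_n$ has the same character on $V$ as on $\rho$.

For $l=2$, or $l=3\le n$, put

$$\chi(z)=\operatorname{tr}\rho\bigl((1\,2\cdots l)\,z_1\bigr)\qquad(z\in\pi),$$

where $z_1$ is $z$ in the first copy of $\pi$. It suffices to show that $\chi=0$. The irreducible representations of $\pi^n\rtimes S_n$ are induced from tensor products. Therefore $\chi=\sum_\ell t_\ell\operatorname{tr}_{\mathcal E_\ell}$ with constants $t_\ell$.

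*Step 1: $\chi$ vanishes on Goldman brackets.* Let $y$ and $z$ be transverse loops based at the first and second of the $n$ base points, avoiding the other base points. They define braids $y_1$ and $z_2$. Put $\theta=1$ if $l=2$. If $l=3$, let $\theta$ be the half twist of the first and third points along an arc, and choose $z$ disjoint from this arc.

Since $\theta$ commutes with $z_2$, the braids $\theta y_1z_2$ and $\theta z_2y_1$ have the same trace. On the other hand, they differ by one crossing change at each point $P\in y\cap z$. By (4.1),

$$0=(q-q^{-1})\sum_{P\in y\cap z}\epsilon_P\operatorname{tr}\rho_t(\theta b_P),$$

where $\epsilon_P$ is the sign of the intersection and $b_P$ is the braid obtained by smoothing the crossing at $P$.

In $\pi^n\rtimes S_n$, the element $\theta b_P$ is conjugate to $(1\,2\cdots l)(y_Pz_P)_1$, where $y_Pz_P$ is the product of the two loops at $P$. Divide by $q-q^{-1}$ and let $t\to t_0$. We obtain $\chi([y,z])=0$ for the Goldman bracket $[y,z]=\sum\epsilon_P\,y_Pz_P$.

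*Step 2: the $t_\ell$ vanish.* A loop $y$ defines the cycle $y\otimes\mathcal E_\ell(y)$ in $H_1(Z,\operatorname{End}\mathcal E_\ell)$. The number $\operatorname{tr}_{\mathcal E_\ell}[y,z]$ is the intersection number of the cycles of $y$ and $z$ [Go]. The rank of this intersection form is $2-\operatorname{idx}\mathcal E_\ell$ [Kz, Chapter 1], which is positive by assumption.

We claim that the resulting map $\mathbb C[\pi]\to\bigoplus_\ell H_1(Z,\operatorname{End}\mathcal E_\ell)$ is surjective. Dually, take first-order deformations of the $\mathcal E_\ell$ for which the variations of the characters have sum zero. The variation for $\mathcal E_\ell$ vanishes on the square of the kernel of $\mathcal E_\ell$ in $\mathbb C[\pi]$. These squares are pairwise comaximal, so each variation is zero. A first-order deformation of an irreducible representation with constant character is trivial, which proves the claim.

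We can thus choose $y,z\in\mathbb C[\pi]$ whose cycles lie in the $\ell$-th summand and have nonzero intersection. Step 1 gives $t_\ell=0$. ∎

### 4.3. Proof of Theorem 1.1

Here $L=\mathbb Z\mathbf m$. Let $V$ be an irreducible system and $M$ its quiver module. By Lemma 4.2 i), a positive multiple of $\mathbf m$ is the spectral type of an irreducible local system.

If $\operatorname{idx}\mathbf m>0$, this forces $\mathbf m$ to be rigid. Theorem 1.2 with $s=1$ then gives case i).

Suppose that $\operatorname{idx}\mathbf m\le0$. No $\mathcal E_\ell$ is rigid, so Lemma 4.2 ii) applies. By Lemma 3.1 i), $d=k\,\mathbf m^{\otimes n}$ with $k>0$. Take $J=(\circ,\dots,\circ)$ in (3.3) and in (3.4).

Equation (3.3) gives $\Lambda(\mathbf m)=0$, so $h=0$. In (3.4) the last sum vanishes. The vector $\psi$ lies in $\mathbb Z\mathbf m$ and its coefficient at $\circ$ is $\operatorname{tr}(s_{12}|V)=0$, so $\psi=0$. What remains is

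$$\kappa\,k\,r^{n-2}\operatorname{idx}\mathbf m=0.$$

Hence $\mathbf m$ is a root of index $0$.

Conversely, let $\mathbf m$ be such a root and $h=0$. No real root lies in $L$, so Theorem 3.2 reduces us to $\mathbf m=\delta$. By Lemma 3.1 i), all modules are then supported on the affine subgraph. For this graph and generic parameters with $\Lambda(\delta)=0$, the algebra of Definition 2.1 is an Azumaya algebra of degree $n!(\operatorname{ord}\delta)^n$ over a smooth variety of dimension $2n$ [EGO, §2.5]. Thus $k=n!$, and we obtain case ii). ∎

## 5. Connection problem

From now on $c_0=0$, $c_1=1$, and $c_j\notin[0,1]$ for $2\le j<p$.

### 5.1. One variable

Let $\mathbf m$ be rigid, with *marked* exponents $a=\lambda_{0,*}$ and $b=\lambda_{1,*}$ of multiplicity one. We define its reduction as in [O], starting from $(\mathbf m(0),\lambda(0))=(\mathbf m,\lambda)$.

While $\operatorname{ord}\mathbf m(k)>1$, renumber the exponents so that the first part at each point is a largest one and is not marked. Put $\mathbf m(k+1)=w_\circ\mathbf m(k)$, $\mu_k=\sum_j\lambda(k)_{j,1}$, and

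$$\lambda(k+1)_{j,\nu}=\begin{cases}\lambda(k)_{j,\nu}+(1-\delta_{\nu,1})\mu_k&(j<p),\\ \lambda(k)_{p,\nu}-(1+\delta_{\nu,1})\mu_k&(j=p).\end{cases}$$

After $K$ steps the order is $1$. Let $\tau_j$ be the remaining exponent at $c_j$, and define

$$c_{\mathbf m}(\lambda)=\frac{\prod_\nu\Gamma(1+a-\lambda_{0,\nu})\prod_\nu\Gamma(1+\lambda_{1,\nu}-b)}{\prod_{\mathbf m'}\Gamma(1+\Lambda(\mathbf m'))}\prod_{j=2}^{p-1}\Bigl(1-\frac1{c_j}\Bigr)^{\tau_j}.\tag{5.1}$$

In the numerator, $\nu$ runs over the unmarked exponents of nonzero multiplicity. In the denominator, $\mathbf m'$ runs over the rigid tuples such that $\mathbf m-\mathbf m'$ is rigid, $m'_{0,*}=1$ and $m'_{1,*}=0$.

Consider a system $u'=\sum_{j<p}A_j(x-c_j)^{-1}u$ of type $\mathbf m$. Let $u_0\sim x^{A_0}$ and $u_1\sim(1-x)^{A_1}$ be its fundamental solutions on $(0,1)$, and put $\Phi=u_1^{-1}u_0$. Let $P$ and $P'$ be the eigenprojections of $A_0$ for $a$ and of $A_1$ for $b$. The next proposition is the Schlesinger form of [O, Theorem 14.6].

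**Proposition 5.1.** Suppose that $\Lambda(\mathbf m)=0$ and that $\Lambda(\gamma)\notin\mathbb Z$ for every real root $\gamma\ne\pm\mathbf m$. Then $P'P\ne0$ and $P'\Phi P=c_{\mathbf m}(\lambda)P'P$.

*Proof.* By Theorem 3.2 with $n=1$, the system is unique, is reduced to order $1$ by the above steps, and depends holomorphically on $\lambda$. The claim is clear in order $1$ and is compatible with additions. We may therefore assume $\lambda_{j,1}=0$ for $j<p$. Put $\mu=\lambda_{p,1}$, and let $c$ be the ratio of $P'\Phi P$ to $P'P$.

Take the solution $u\sim x^av$ at $0$, where $v=Pv\neq0$. The functions

$$\tilde u_j(x)=\int_0^x\frac{u(t)(x-t)^\mu}{t-c_j}\,dt$$

satisfy $(x-c_j)\tilde u_j'=\mu\tilde u_j+\sum_lA_l\tilde u_l$. The middle convolution is a quotient of this system, and it contains the simple exponents $a+\mu$ and $b+\mu$ [DR].

Write $[y]_j$ for the vector with $y$ in the $j$-th block and zero elsewhere. The new projection at $1$ satisfies

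$$\tilde P'[v]_0=\frac a{b+\mu}[P'v]_1.$$

This proves $P'P\ne0$ by induction. By analytic continuation we may assume that $\operatorname{Re}\mu>0$, that $\operatorname{Re}a$ is large, and that $\operatorname{Re}b$ is very negative. With $B$ the beta function,

$$\tilde u\sim B(a,\mu+1)\,x^{a+\mu}[v]_0\quad(x\to0),$$

$$\tilde u\sim-c\,B(\mu+1,-b-\mu)(1-x)^{b+\mu}[P'v]_1\quad(x\to1).$$

Hence the new ratio $\tilde c$ satisfies

$$\frac{\tilde c}{\Gamma(1+a+\mu)\Gamma(1-b-\mu)}=\frac c{\Gamma(1+a)\Gamma(1-b)}.$$

The right side of (5.1) obeys the same recursion, by the combinatorial argument in the proof of [O, Theorem 14.6]. Namely, $w_\circ$ permutes the decompositions and preserves the values $\Lambda(\mathbf m')$, with two exceptions. If the part $m_{0,1}$ disappears, one decomposition is lost, with factor $\Gamma(1+a+\mu)$. If $m_{1,1}$ disappears, one is lost, with factor $\Gamma(1-b-\mu)$. In each case the same factor is missing from the new numerator. ∎

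### 5.2. Restriction to singular lines

On the simplex $0<x_1<\dots<x_n<1$, let $U^{(k)}$ be the fundamental solution of (2.1) with

$$U^{(k)}\sim\prod_{i\le k}x_i^{X_i}\prod_{i>k}(1-x_i)^{X'_i}$$

for $x_1\ll\dots\ll x_k\ll1$ and $1-x_n\ll\dots\ll1-x_{k+1}\ll1$. These are asymptotic zones in the sense of [Dr]. The connection matrix between $(0,\dots,0)$ and $(1,\dots,1)$ is $\Phi=(U^{(0)})^{-1}U^{(n)}$.

**Lemma 5.2.** For generic parameters, $\Phi=\Phi_1\cdots\Phi_n$, where $\Phi_k$ is the connection matrix of

$$\frac{du}{dx}=\Bigl(\frac{X_k}x+\frac{X'_k}{x-1}+\sum_{j=2}^{p-1}\frac{A_{k,j}}{x-c_j}\Bigr)u.\tag{5.2}$$

The matrix $\Phi_k$ commutes with $X_i$ for $i<k$ and with $X'_i$ for $i>k$.

*Proof.* Use the coordinates $x=x_k$, $y_i=x_i/x_{i+1}$ $(i<k)$ and $z_i=(1-x_i)/(1-x_{i-1})$ $(i>k)$. Near the segment $y=z=0$, $0\le x\le1$, the connection has logarithmic poles with normal crossings. Its residues along $y_i=0$ and $z_i=0$ are $X_1+\dots+X_i$ and $X'_i+\dots+X'_n$. These are non-resonant and commute with the residues of (5.2).

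Along the segment, the solutions therefore have the leading terms

$$\prod_{i<k}x_i^{X_i}\prod_{i>k}(1-x_i)^{X'_i}\cdot u(x),$$

with $u$ a solution of (5.2). The two ends of the segment give $U^{(k)}$ and $U^{(k-1)}$. ∎

### 5.3. Connection formula

In the following two situations we define weights $\xi,\eta$ and Riemann schemes $(\mathbf m^{(k)},\lambda^{(k)})$ for $1\le k\le n$. In each scheme the marked exponents are $\xi_k$ and $\eta_k$.

**(A)** The system is that of Theorem 1.1 i), and $a=\lambda_{0,*}$, $b=\lambda_{1,*}$ have multiplicity one in $\mathbf m$. Fix a standard tableau of shape $W$, and let $t_i$ be the content of the box containing $i$. Put

$$\xi_i=a+t_i\kappa,\qquad\eta_i=b+(h-t_i)\kappa.$$

Let $\mathbf m^{(k)}=\mathbf m$, and obtain $\lambda^{(k)}$ by replacing $a,b$ with $\xi_k,\eta_k$.

**(B)** The system is of Heckman–Opdam type for $\mathbf m_1,\dots,\mathbf m_n$. An exponent $a$ at $0$ has multiplicity one in every $\mathbf m_\ell$. For each $\ell$, an exponent $\eta_\ell$ at $1$ has multiplicity one in $\mathbf m_\ell$ and zero in the others. Put $\xi_i=a+(i-1)\kappa$. Obtain $(\mathbf m^{(k)},\lambda^{(k)})$ from $\mathbf m_1+\dots+\mathbf m_k$ by splitting the exponent $a$, of multiplicity $k$, into $\xi_k$ with multiplicity $1$ and $a-\kappa$ with multiplicity $k-1$.

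**Theorem 5.3.** In both situations the $\mathbf m^{(k)}$ are rigid. For generic parameters, the joint eigenprojections $P_\xi$ of the $X_i$ and $P'_\eta$ of the $X'_i$ have rank one, $P'_\eta P_\xi\ne0$, and

$$P'_\eta\,\Phi\,P_\xi=\prod_{k=1}^nc_{\mathbf m^{(k)}}(\lambda^{(k)})\cdot P'_\eta P_\xi.$$

*Proof.* Let $V_k$ be the joint eigenspace on which $X_i=\xi_i$ $(i<k)$ and $X'_i=\eta_i$ $(i>k)$. We first determine the Riemann scheme of (5.2) on $V_k$.

We work over $R$, using Proposition 4.1. The generalized eigenspaces defined by congruences modulo $\kappa$ are direct summands. The summand on which $X_1,\dots,X_l\equiv a$ is stable under $S_l$, because it is defined by symmetric polynomials in $X_1,\dots,X_l$. On it $A_{1,0}=a$, hence $A_{i,0}=a$ for all $i\le l$, and

$$X_i=a+\kappa\sum_{i'<i}s_{i'i}.$$

The same holds at the point $1$. Characters of finite groups are unchanged by reduction modulo $\kappa$. Together with (2.2), this lets us compute all multiplicities modulo $\kappa$.

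In situation (A) the reduction is $E_1^{\otimes n}\otimes W$, and $\sum_{i'\ne i}s_{i'i}=h$ on $W$. The conditions defining $V_k$ therefore put every tensor factor except the $k$-th in a marked eigenline. They also prescribe the Jucys–Murphy eigenvalues $t_i$ on $W$ for $i\ne k$. The sum of all the Jucys–Murphy elements is a scalar, so these conditions select one line of $W$, on which the $k$-th eigenvalue is $t_k$. Thus $V_k$ reduces to $E_1$, and its scheme is $(\mathbf m,\lambda^{(k)})$.

In situation (B), the conditions at $1$ assign $E_i$ to the variable $x_i$ for $i>k$. The conditions at $0$ symmetrize the first $k-1$ variables. Thus $V_k$ reduces to $E_1\oplus\dots\oplus E_k$. The part on which $X_k\equiv a$ is the space of $S_{k-1}$-invariants in the regular representation of $S_k$. There $\sum_{i<k}s_{ik}$ has the eigenvalue $k-1$ once and the eigenvalue $-1$ with multiplicity $k-1$. This gives the stated scheme.

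Next we verify the hypotheses of Proposition 5.1. The Fuchs relation holds because the residues of (5.2), including the one at infinity, have sum zero. The condition on real roots follows from genericity in situation (A).

In situation (B), regard each $\mathbf m_\ell$ as having the exponent $a-\kappa$. Let $\alpha$ be the root of order $0$ with entries $1$ at $\xi_k$ and $-1$ at $a-\kappa$. Then $(\alpha|\mathbf m_\ell)=-1$, and reflecting $\alpha$ in $\mathbf m_1,\dots,\mathbf m_k$ gives $\mathbf m^{(k)}$. Hence $\mathbf m^{(k)}$ is rigid.

Let $\gamma$ be a real root for this scheme whose sum of exponents is an integer, and let $t$ be its entry at $\xi_k$. By genericity,

$$\gamma=t\alpha+\sum_{\ell\le k}y_\ell\mathbf m_\ell,\qquad\sum y_\ell=kt.$$

The $y_\ell$ are integers, being the entries at the $\eta_\ell$. The equation $2=(\gamma|\gamma)=2t^2+2\sum(y_\ell-t)^2$ then forces $\gamma=\pm\mathbf m^{(k)}$.

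Finally, let $P_k$ be the joint eigenprojection for $X_i=\xi_i$ $(i\le k)$ and $X'_i=\eta_i$ $(i>k)$. The projections $P_k$ and $P_{k-1}$ are those of the two marked exponents on $V_k$. They have rank one, and Proposition 5.1 gives

$$P_{k-1}\Phi_kP_k=c_{\mathbf m^{(k)}}(\lambda^{(k)})P_{k-1}P_k,\qquad P_{k-1}P_k\ne0.$$

The commutation relations of Lemma 5.2 give $P_0\Phi P_n=P_0\Phi_1P_1\Phi_2\cdots\Phi_nP_n$, and likewise $P_0P_n=P_0P_1\cdots P_n$. The theorem follows. ∎

## 6. Series expansion

### 6.1. Fractional integrals

Put $\mathbf x=x_1\cdots x_n$, and let $\Xi_i=x_iT_i+\kappa\sum_{k<i}\sigma_{ki}$ be the Cherednik operators [Op2]. They commute, preserve $\mathbf x^a\mathbb C[x]$, and act triangularly on $\mathbf x^a\mathbb C[x^{\pm1}]$ with eigenvalues in $a+\mathbb Z+\mathbb Z\kappa$. Symmetric functions of them commute with $S_n$. For $a,a+\mu\notin\mathbb Z+\mathbb Z\kappa$, define

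$$I^\mu=\mathbf x^\mu\prod_{i=1}^n\frac{\Gamma(\Xi_i+1)}{\Gamma(\Xi_i+\mu+1)}.$$

Its inverse is $I^{-\mu}$. For the Jack polynomial $P_{\mathbf k}$ with parameter $1/\kappa$ we have

$$I^\mu(\mathbf x^aP_{\mathbf k})=\prod_{i=1}^n\frac{\Gamma(a+k_i+(n-i)\kappa+1)}{\Gamma(a+\mu+k_i+(n-i)\kappa+1)}\,\mathbf x^{a+\mu}P_{\mathbf k}.\tag{6.1}$$

This is the Riemann–Liouville integral when $n=1$. For $\kappa=\frac12,1,2$ it is the Gårding–Gindikin integral over positive definite matrices [FK].

**Lemma 6.1.** $T_iI^\mu=I^\mu T_i$ and $T_ix_iI^\mu=I^\mu(T_ix_i+\mu)$.

*Proof.* We have $[T_i,x_k]=-\kappa\sigma_{ik}$ for $i\ne k$, and $[T_i,x_i]=1+\kappa\sum_{k\ne i}\sigma_{ik}$. Hence

$$x_n\Xi_nx_n^{-1}=x_nT_n-1,\qquad x_n\Xi_ix_n^{-1}=\Xi_i+\kappa\sigma_{in}\quad(i<n).$$

These are the Cherednik operators for the ordering $n,1,\dots,n-1$, with the first lowered by $1$. For symmetric $\varphi$ it follows that $x_1\varphi(\Xi)x_1^{-1}=\varphi(\Xi_1-1,\Xi_2,\dots,\Xi_n)$.

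Since $T_1=x_1^{-1}\Xi_1$ and $\Xi_i\mathbf x^\mu=\mathbf x^\mu(\Xi_i+\mu)$, the first identity reduces to $\Gamma(z+1)=z\Gamma(z)$. The second follows from $\Xi_1I^\mu=I^\mu(\Xi_1+\mu)$ and the formula for $[T_1,x_1]$. ∎

### 6.2. Okubo normal form

Suppose that $\lambda_{j,1}=0$ for $j<p$, and abbreviate the vertex $(j,1)$ to $j$. Let $F$ be an equivariant solution of (1.1) with values in $M_{\circ\dots\circ}$. For $J\in\{\circ,0,\dots,p-1\}^n$ put

$$F_J=\prod_{k:\,J_k\ne\circ}\frac{e_{J_k}^{*(k)}}{x_k-c_{J_k}}\,F.$$

Let $G$ be the family of those $F_J$ with no index $\circ$. Below, $B_i$ is restricted to the blocks with $j,j'<p$.

**Lemma 6.2.** The equivariant function $G$ satisfies

$$T_i(x_i-c_{J_i})G_J=(B_iG)_J.\tag{6.2}$$

*Proof.* Write $J[i\to l]$ for $J$ with its $i$-th index replaced by $l$. It suffices to show that

$$T_iF_J=\sum_{l<p}e_l^{(i)}F_{J[i\to l]}\qquad\text{when }J_i=\circ.$$

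For $J=(\circ,\dots,\circ)$ this is (1.1). Suppose that it holds for $J$, and that $J_k=\circ$ with $k\ne i$. Apply $T_i$ to $F_{J[k\to j]}=(x_k-c_j)^{-1}e_j^{*(k)}F_J$.

Commuting $T_i$ with $(x_k-c_j)^{-1}$ produces the extra term

$$\kappa(x_k-c_j)^{-1}(x_i-c_j)^{-1}e_j^{*(k)}s_{ik}F_J.$$

Commuting $e_j^{*(k)}$ with $e_j^{(i)}$ by (3.2) produces the same term with the opposite sign. The claim follows by induction. ∎

### 6.3. Jack series and their summation

Consider situation (A) with $W$ a single row. Thus $\Lambda(\mathbf m)+(n-1)\kappa=0$, and the system has rank $r^n$. With the reduction of §5.1, put

$$D_k=\mathbf x^{\lambda(k)_{0,1}}\prod_i\prod_{j=1}^{p-1}\Bigl(1-\frac{x_i}{c_j}\Bigr)^{\lambda(k)_{j,1}},$$

$$g_K=\mathbf x^{\tau_0}\prod_i\frac1{1-x_i}\prod_{j=1}^{p-1}\Bigl(1-\frac{x_i}{c_j}\Bigr)^{\tau_j},\qquad g_k=D_k\,I^{-\mu_k}D_k^{-1}g_{k+1}.$$

Let $g=\mathbf x^a(1+\cdots)$ be the normalized multiple of $g_0$. By (6.1), it is an explicit iterated series of Jack polynomials.

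**Theorem 6.3.** For generic parameters, $\mathbf x^{-a}g$ converges near $0$, and $\Delta^\kappa\prod_i(1-x_i)\,g$ is a component of a solution of the system (2.1). If $\operatorname{Re}b$ is sufficiently negative relative to $\kappa$ and the other exponents at $1$, then along rays in the simplex

$$\lim_{x\to(1,\dots,1)}\prod_i(1-x_i)^{1-b}\,g(x)=\prod_{k=0}^{n-1}c_{\mathbf m}(\lambda)\Big|_{a\mapsto a+k\kappa,\ b\mapsto b+(n-1-k)\kappa}.$$

*Proof.* By §5.3 there is a unique line $\mathbb Cv$ of invariant vectors with $A_{i,0}v=av$. There is also a unique line $\mathbb C\omega$ of invariant covectors with $\omega A_{i,1}=b\omega$, and $\omega(v)\ne0$. Lemma 2.2 gives the equivariant solution $F=\mathbf x^aH(x)v$ of (1.1). We show by induction on the order that

$$f=\prod_i(1-x_i)^{-1}\,\omega(F)$$

is proportional to $g$. This is clear in order $1$.

Additions multiply $F$ by the inverse of $D_0$ and shift the exponents, so we may assume $\lambda_{j,1}=0$ for $j<p$. Put $\mu=\Lambda(\alpha_\circ)$ and $\tilde M=\mathcal F_\circ M$. We must prove that $\tilde f$ is proportional to $I^\mu f$.

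For $j=0,1$, let $B_i^{jj}$ be the block of $B_i$ on $M_{j\dots j}$, and put $Y_i=B_i^{jj}-\kappa\sum_{k\ne i}s_{ik}$. By (3.2), the map

$$\prod_ie_j^{*(i)}:V\to M_{j\dots j}$$

intertwines $A_{i,j}$ with $Y_i$. It is surjective and does not kill the marked line, because this is true modulo $\kappa$.

The local algebra is semisimple. Hence $M_{0\dots0}$ has a unique line of invariant vectors with $Y_i=a$. Likewise $M_{1\dots1}$ has a unique line of invariant covectors with $Y_i=b$. If $\omega_1$ spans the latter, then $f$ is proportional to $\omega_1(G_{1\dots1})$.

Under $\mathcal F_\circ$ these spaces are unchanged, while $Y_i$, $a$ and $b$ all increase by $\mu$. The two lines are therefore the same for $M$ and $\tilde M$. By Lemmas 6.1 and 6.2 and Theorem 3.2 ii), both $I^\mu G$ and $\tilde G$ solve (6.2) for $\tilde M$. They are nonzero, with components in $\mathbf x^{a+\mu-1}\mathbb C[[x]]$. It remains to show that such solutions are unique up to a scalar.

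We write this last argument for $M$. Let $G^0$ be the lowest homogeneous part of a nonzero equivariant solution of (6.2) with components in $\mathbf x^{a-1}\mathbb C[[x]]$. Let its degree be $n(a-1)+d_0$.

The lowest terms of (6.2) give $c_{J_i}T_iG^0_J=0$. The operator $x_iT_i$ is conjugate to $\Xi_1$ and hence invertible. Thus only the component $J=(0,\dots,0)$ of $G^0$ is nonzero, and it satisfies $T_ix_iG^0=B_i^{00}G^0$. Summing over $i$ gives

$$\Bigl(na+d_0+\binom n2\kappa\Bigr)G^0=\Bigl(\sum_iY_i+\kappa\sum_{i<k}s_{ik}\Bigr)G^0.$$

The operator on the right is a quotient of $\sum X_i$. By (2.2) and genericity, $d_0=0$. Then $G^0=\mathbf x^{a-1}v_0$ with $v_0$ invariant, and the equation becomes $Y_iv_0=av_0$. This determines $v_0$ up to a scalar, which proves the uniqueness and completes the induction.

Finally $\Delta^\kappa F=U^{(n)}v$. Apply Lemma 2.2 at $(1,\dots,1)$. Under the assumption on $b$, the dominant local solution is the one with leading term $\Delta^\kappa\prod(1-x_i)^b$. Its coefficient is given by Theorem 5.3. ∎

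## 7. Examples

In situation (B), mutually orthogonal rigid tuples automatically form an orthogonal system. Indeed, if $\sum y_\ell\mathbf m_\ell$ lies in $Q$, its entries $y_\ell$ at the $\eta_\ell$ are integers, and its index is $2\sum y_\ell^2$. We take $p=2$ below.

### 7.1. Types A and BC

Tuples of order $1$ which share only their exponent at $0$ are orthogonal. For $n$ of them the graph is $A_{2n-1}$, the rank is $n!$, and $\mathbf m^{(k)}$ is the type of ${}_kF_{k-1}$. This is the case of type $A$.

Next take $n$ Gauss types with the common exponents $\{0,-\zeta\}$ at $0$ and $\{0,-\zeta'\}$ at $\infty$. Give them separate exponents $\theta_\ell^\pm$ at $1$, with $\theta^+_\ell+\theta^-_\ell=\zeta+\zeta'$. They are orthogonal, the graph is $D_{2n+2}$, and the rank is $2^nn!$. By (4.1), the monodromy is a representation of the affine Hecke algebra with three parameters that governs the Heckman–Opdam system of type $BC_n$.

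For $a=0$ and $\eta_\ell=\theta_\ell^+$, the tuple $\mathbf m^{(k)}$ belongs to the even family, as in [OS]. With the decompositions listed in [O, §15.5], the coefficient in Theorem 5.3 is

$$\prod_{k=1}^n\frac{\Gamma(1+\zeta+(k-1)\kappa)\,\Gamma(1+k\kappa)\,\Gamma(1+\theta_k^--\theta_k^+)}{\Gamma(1+\kappa)\,\Gamma(1+\zeta-\theta_k^+)\,\Gamma(1+\theta_k^-)}\ \prod_{\ell<k}\prod_\pm\frac{\Gamma(1+\theta_\ell^\pm-\theta_k^+)}{\Gamma(1+\kappa+\theta_\ell^\pm-\theta_k^+)}.$$

Up to rational factors coming from the normalization, this is the Harish-Chandra $c$-function with the constant of Opdam's summation formula [Op1].

### 7.2. A series of type E

Take $n$ tuples of type $21,111,111$. Let them share both exponents at $0$, exactly one exponent at $1$, and all three at $\infty$. Their mutual products are $5+1+3-9=0$, and the graph is $E_{2n+4}$. We obtain a system of Heckman–Opdam type of rank $3^nn!$, with a free parameter $\kappa$, which reduces to products of ${}_3F_2$ at $\kappa=0$. Here

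$$\mathbf m^{(k)}=(2k,k-1,1),\ (k,1^{2k}),\ (k,k,k).$$

For $n=2$ the graph is $E_8$ and $\mathbf m^{(2)}=411,21111,222$. The sporadic type IV in Yokoyama's list [O, §15.2] thus arises on a singular line of this system in two variables.

## 8. Further problems

Our classification concerns generic exponents and symmetric systems whose residue along $x_i=x_k$ is $\kappa s_{ik}$. It does not cover general equations of Knizhnik–Zamolodchikov type. The following questions also remain open here.

- Classify the irreducible systems when $L$ contains two non-proportional roots that are not orthogonal.
- Determine the exact condition for the irreducibility of the monodromy of the systems in Theorem 1.2.
- Find Euler integrals for these systems for arbitrary $\kappa$, and series expansions for those of Heckman–Opdam type.
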